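\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_{/p}}
\newcommand{\PP}{\mathcal P}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\CokJ}{\operatorname{Cok}J}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Map}{Map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmrealize}{Theorem \ref{thm:realize}}
\newtheorem*{thmcount}{Theorem \ref{thm:count}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Realizing and counting free $\Zp\times\Zp$ actions on $S^n\times S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
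\maketitle

\begin{abstract}
We count the homotopy types of quotients of $S^n\times S^n$ by free $\Zp\times\Zp$ actions for every odd $n\ge3$ and every prime with $2p>n+1$. Fowler and Thatcher did this for $n=3$ and $p>3$. The homotopy types correspond to pairs of coprime binary forms, and all of them come from smooth actions. For odd $p$, the condition $2p>n+1$ is necessary and sufficient for the first $k$-invariant to determine the homotopy type. We also find exactly which $k$-invariants occur in the larger range $n\le 2p(p-1)-3$, and for all odd $p$ and $n\geq 3$ we reduce the classification to a bordism calculation.
\end{abstract}

\section{Introduction}

Once a finite group is known to act freely on a manifold, one can ask for a list of the quotients. For cyclic groups acting on odd-dimensional spheres, the homotopy types are those of lens spaces, and one $k$-invariant tells them apart. For products of spheres, most work has concerned the existence of actions (see e.g.\ \cite{Ca,BC,HU,RSY}). The classification was taken up by Thatcher \cite{Th} for $\Zp$ and by Fowler--Thatcher \cite{FT} for $G=\Zp\times\Zp$. For odd $n\ge3$ and $2p>n+3$, Fowler and Thatcher show that the homotopy type of $(S^n\times S^n)/G$ is determined by its first $k$-invariant, a pair $(f,g)$ of binary forms over $\F_p$ of degree $m=(n+1)/2$. For $n=3$ and $p>3$ they find four homotopy types if $p\equiv1\bmod4$ and two otherwise, all given by linear actions. They leave open which $k$-invariants occur when $n>3$, and the case of $S^5\times S^5$ is raised again in \cite{FT2}.

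In higher dimensions linear actions no longer suffice, and we construct actions by surgery. Section~\ref{sec:cohomology} translates the $k$-invariant into the image of the fundamental class in $H_{2n}(G;\Z)$. In Section~\ref{sec:homotopy} this class is refined to a complete homotopy invariant, valid at every odd prime. In Section~\ref{sec:surgery} we describe the values of that invariant in terms of bordism (Theorem~\ref{thm:all}). Section~\ref{sec:realize} carries out enough of the bordism calculation to prove the following, where $\PP^1=a^p\partial_a+b^p\partial_b$ is the first Steenrod power on $\F_p[a,b]$.

\begin{thmrealize}
Let $p$ be an odd prime and let $n=2m-1$ satisfy $3\le n\le 2p(p-1)-3$. A pair $(f,g)$ of forms of degree $m$ is the first $k$-invariant of a free $G$ action on $S^n\times S^n$ if and only if $f,g$ are coprime and $\PP^1f,\PP^1g$ lie in the ideal they generate. The second condition is automatic if $n\le 2p-1$. The action can be taken smooth if $n\le p(p-1)-3$.
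\end{thmrealize}

This leads in Section~\ref{sec:count} to our main result. Put $D=\gcd(n+1,\frac{p-1}2)$. For $\epsilon=\pm1$ and $r>1$, put $k=\lfloor m/r\rfloor$ and
\[
C_k=(p-\epsilon)\frac{p^{2k}-\epsilon^k}{p^2-\epsilon},\qquad
t_\epsilon(r)=\begin{cases}
p^{2k}-C_k&\text{if } r\nmid m,\\
p^{2k-2}+\bigl(\gcd(r,\frac{p-1}D)-1\bigr)C_k&\text{if } r\mid m.
\end{cases}
\]

\begin{thmcount}
Let $n=2m-1\ge3$ and let $p$ be a prime with $2p>n+1$. The homotopy types of quotients of $S^n\times S^n$ by free $G$ actions correspond bijectively to coprime pairs of binary forms of degree $m$ over $\F_p$, up to linear changes of the variables and linear changes of the pair of determinant $\pm1$. Each comes from a smooth action. Their number is
\begin{equation}\label{eq:count}
N(p,n)=D\left(\frac{p^{n-2}}{p^2-1}+\sum_{\epsilon=\pm1}\frac1{2(p-\epsilon)}\sum_r\varphi(r)\,t_\epsilon(r)\right),
\end{equation}
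where $\varphi$ is Euler's function and $r$ runs over the divisors $r>1$ of $p-\epsilon$ with $D\mid m(p-\epsilon)/r$.
\end{thmcount}

For $n=3$ this recovers the count of \cite{FT} and adds the prime $3$. In Section~\ref{sec:lens} we show that the hypothesis cannot be weakened: whenever $p$ is odd and $2p\le n+1$, two quotients with the same $k$-invariant can fail to be homotopy equivalent. Section~\ref{sec:comments} shows that both bounds in Theorem~\ref{thm:realize} are asymptotically sharp, and produces quotients not homotopy equivalent to any smooth manifold. We do not treat $p=2$, and for $2p\le n+1$ our classification is a reduction to stable homotopy theory, without a closed formula.

Several ideas come from earlier work. Free actions on $S^n\times S^n$ were constructed by surgery within a bordism class by Hambleton--\"Unl\"u \cite{HU}, following Kreck \cite{Kr}; they treat particular $k$-invariants of nonabelian groups with $n=2p-1$. The image of the fundamental class is used to control the middle homotopy group in \cite{HK,AH}, and as a classifying invariant in \cite{HK,BB}. The necessary conditions on $(f,g)$ go back to Carlsson \cite{Ca}, and realization by chain complexes is due to Benson--Carlson \cite{BC}.

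\section{The cohomology of the quotient}\label{sec:cohomology}

Throughout, $p$ is an odd prime, $q=2p-2$, and $n=2m-1\ge3$. (For even $n$ the Euler characteristic rules out free actions.) A \emph{quotient} is a manifold $X=Y/G$, where $G$ acts freely by homeomorphisms on $Y=S^n\times S^n$. Smooth actions refer to the standard smooth structure. A \emph{marking} of $X$ is an orientation together with an identification $\pi_1X=G$, and $c:X\to BG$ denotes the classifying map.

Let $A=\F_p[a,b]$, and let $A_i$ be the space of forms of degree $i$. Then $H^*(G;\F_p)=A\otimes\Lambda(u,v)$ with $\beta u=a$ and $\beta v=b$. The reduced integral homology of $G$ has exponent $p$. Hence $H^{2i}(G;\Z)=A_i$ for $i>0$, and $H_{2n}(G;\Z)$ is the annihilator of $A_n$ in $H_{2n}(G;\F_p)$. We identify $\psi\in H_{2n}(G;\Z)$ with the functional $h\mapsto\langle uvh,\psi\rangle$ on $A_{2m-2}$, extended by zero to other degrees.

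\begin{definition}
The class $\psi$ is \emph{nondegenerate} if the form $(h,h')\mapsto\psi(hh')$ on $A_{m-1}$ is nonsingular. Equivalently, cup product and evaluation on $\psi$ give a nonsingular form on $H^n(G;\F_p)$.
\end{definition}

Suppose $f,g\in A_m$ are coprime, and write $f=af_1+bf_2$ and $g=ag_1+bg_2$. The ring $\bar A=A/(f,g)$ satisfies Poincar\'e duality, and its top degree $\bar A_{2m-2}$ is spanned by $f_1g_2-f_2g_1$. Let $\psi_{f,g}$ be the functional on $\bar A_{2m-2}$ taking the value $1$ on this element. It is the Grothendieck residue; see \cite{Ku} for these facts.

\begin{lemma}\label{lem:macaulay}
The assignment $(f,g)\mapsto\psi_{f,g}$ is a bijection from coprime pairs, up to linear changes of the pair by $\SL_2(\F_p)$, to nondegenerate classes.
\end{lemma}

\begin{proof}
By duality in $\bar A$, the class $\psi_{f,g}$ is nondegenerate and determines the ideal $(f,g)$. Changing the pair by a matrix divides $\psi_{f,g}$ by its determinant. Conversely, for $\psi\neq0$ the ideal $\{h:\psi(hA)=0\}$ is Gorenstein of codimension two. It is therefore generated by two coprime forms, whose degrees sum to $2m$. If $\psi$ is nondegenerate, neither degree is less than $m$.
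\end{proof}

Let $X$ be a marked quotient. A nontrivial element of $G$ preserves orientation and has Lefschetz number zero, so its trace on $H_n(Y)=\Z^2$ is $2$. Thus $G$ acts trivially on homology. Choose a basis $\iota_1,\iota_2$ of $H^n(Y;\Z)$ with $\langle\iota_1\iota_2,[Y]\rangle=1$. The first $k$-invariant is the pair $(f,g)$ of transgressions of $\iota_1,\iota_2$ in the fibration $Y\to X\to BG$ \cite[\S4]{FT}. Changing the basis moves it through its $\SL_2(\F_p)$ orbit.

\begin{proposition}\label{prop:cohomology}
The forms $f,g$ are coprime, $H^*(X;\F_p)=\bar A\otimes\Lambda(u,v)$, and $c_*[X]=\psi_{f,g}$. In particular the ideal $(f,g)$ is closed under the Steenrod powers.
\end{proposition}

\begin{proof}
Consider the mod $p$ Serre spectral sequence. If $f=g=0$, its whole middle row survives, which is impossible. So $d_{n+1}$ is injective on the top row, and $H^*(G;\F_p)/(f,g)$ injects into the finite group $H^*(X;\F_p)$. Hence $f,g$ are coprime. They form a regular sequence, so only the bottom row survives.

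Let $y$ be an integral cochain on $BG$ whose reduction represents $uf_1+vf_2$. Then $\delta y=pF$, where $F$ represents $f$. By the definition of transgression, $c^*F=\delta z$ for a cochain $z$ whose restriction to the fibre represents $\iota_1$. The cocycle $c^*y-pz$ reduces to $uf_1+vf_2$ and restricts to $-p\iota_1$ on $Y$. Do the same with $g$. The product of the two classes takes the value $p^2$ on $[Y]$, hence $1$ on $[X]$, and its reduction is $uv(f_1g_2-f_2g_1)$.
\end{proof}

\section{Homotopy equivalence and the fundamental class}\label{sec:homotopy}

Let $R=\tau_{\le n-1}\mathbb S_{(p)}$ be the Postnikov truncation of the $p$-local sphere spectrum. We use local systems of $R$-modules and write $\otimes$ for the smash product over $R$. For a local system $E$ on a space $Z$, put $H_i(Z;E)=\pi_i\operatorname{hocolim}_ZE$ and $H^i(Z;E)=\pi_{-i}\operatorname{holim}_ZE$. A local system on $BG$ is an $R$-module with $G$ action, and its homology is the homotopy of the homotopy orbits.

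A \emph{twist} is an oriented local system with fibre $R$. Twists are classified by $B\SL_1R$, which is the $n$th Postnikov stage of $BSF_{(p)}$. Here $BSF$ classifies oriented stable spherical fibrations.

\begin{lemma}\label{lem:descent}
Let $Z$ be a simply connected space with $\pi_iZ=0$ for $i>n$. Then $c^*$ identifies $\Map(BG,Z)$ with the components of $\Map(X,Z)$ consisting of maps that are null on $Y$.
\end{lemma}

\begin{proof}
Since $Y$ is $(n-1)$-connected, the constant maps give an equivalence from $Z$ to the null component of $\Map(Y,Z)$. Take homotopy fixed points.
\end{proof}

The Spivak fibration of $X$ is trivial on $Y$, so its twist descends canonically to a twist $\xi$ on $BG$. The collapse map gives a class $[X]\in H_{2n}(X;\xi)$. For every local system $E$, cap product with this class is an isomorphism $H^i(X;E)\to H_{2n-i}(X;\xi\otimes E)$ \cite{Kl}.

\begin{definition}
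Let $\kappa(X)$ be the isomorphism class of the pair $(\xi,\alpha)$, where $\alpha=c_*[X]\in H_{2n}(BG;\xi)$.
\end{definition}

The map $R\to H\Z_{(p)}$ takes $\alpha$ to $\psi_{f,g}$. In any homology or bordism theory, we call a class nondegenerate if its image in $H_{2n}(G;\Z)$ is.

\begin{theorem}\label{thm:unique}
Marked quotients $X$ and $X'$ are homotopy equivalent by a map preserving the markings if and only if $\kappa(X)=\kappa(X')$.
\end{theorem}

\begin{proof}
Necessity follows from the uniqueness of the Spivak fibration and its collapse map. For sufficiency, identify both invariants with $(\xi,\alpha)$. We construct an equivariant map $Y\to Y'$ of degree one.

\emph{A stable map.} Nonequivariantly, $C'=R\wedge Y'_+$ is $R\vee\Sigma^nR^2\vee\Sigma^{2n}R$. Put $E=\tau_{\le2n-1}C'$. The augmentation factors through a map $E\to R$, whose fibre $W$ has underlying module $\Sigma^nR^2$. Let $\alpha'\in H_{2n}(BG;\xi\otimes E)$ be the image of
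\[
[X']\in H_{2n}(X';\xi)=H_{2n}(BG;\xi\otimes C').
\]
In the square
\[
\begin{array}{ccc}
H_{2n}(X;\xi\otimes E)&\longrightarrow&H_{2n}(X;\xi)\\
\downarrow&&\downarrow\\
H_{2n}(BG;\xi\otimes E)&\longrightarrow&H_{2n}(BG;\xi)
\end{array}
\]
both $[X]$ and $\alpha'$ map to $\alpha$. The spectra $W$ and $\operatorname{fib}(\Sigma^\infty Y_+\to\mathbb S)$ are $n$-connective, so the total fibre of the underlying square of spectra is $2n$-connective. Hence $[X]$ and $\alpha'$ have a common lift. By duality the lift is $s\cap[X]$, for some $s\in H^0(X;E)$ mapping to $1\in H^0(X;R)$. In other words, $s$ is an equivariant map $R\wedge Y_+\to E$ over $R$, with $s_*[X]=\alpha'$.

\emph{A $p$-local map.} Let $Z\simeq\Omega^\infty W$ be the homotopy fibre of $\Omega^\infty E\to\Omega^\infty R$ over $1$. Then $s$ gives an equivariant map $Y\to Z$. There is also a tautological equivariant map $Y'_{(p)}\to Z$. On $\pi_i$ for $i<2n$ it is the sum of two copies of the stabilization $\pi_i(S^n)_{(p)}\to(\pi^s_{i-n})_{(p)}$. As $n$ is odd, stabilization is an isomorphism for $i<p(n+1)-3$ \cite{Se}, which covers this range. Since $\pi_iZ=0$ for $i\geq 2n$, the fibre of $Y'_{(p)}\to Z$ is $(2n-1)$-connected. As $\dim X=2n$, the map $s$ lifts to an equivariant map $h:Y\to Y'_{(p)}$.

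Let $T$ be the matrix of $h$ on $H_n$ in oriented bases, so $\deg h=\det T$. The classes $h_*[X]$ and $[X']$ both map to $\alpha'$. Their difference therefore comes from $H_{2n}(BG;\xi\otimes\tau_{\ge2n}C')$, and so from $H_{2n}(Y';\xi)$. Passing to ordinary homology gives $\det T\equiv1\bmod p^2$. Choose $T'\in\SL_2(\Z)$ congruent to $T$ modulo $p^2$ and to the identity modulo $2$.

Every matrix over $\Z_{(p)}$ is induced on $\pi_n$ by a nonequivariant map $R\wedge Y_+\to W$. The transfer of that map is equivariant and induces $p^2$ times the matrix. Adding such a transfer to $s$ and lifting again, we may assume that $h$ induces $T'$.

\emph{An integral map.} Since $n$ is odd, there is a map $S^n\times S^n\to S^n$ of bidegree $(2,1)$. So $T'$, whose off-diagonal entries are even, is induced by a nonequivariant map $Y\to Y'$. Both covering projections are $\Z[1/p]$-homology equivalences. Thus the homology localization $Y'[1/p]$ is equivalent to $X'[1/p]$ with trivial action, and every map $Y\to X'[1/p]$ factors through $X$ up to homotopy. This gives an equivariant map $Y\to Y'[1/p]$ inducing $T'$.

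Equivariant maps from $Y$ to $Y'_\Q=K(\Q^2,n)$ are classified by their effect on $H_n$. The two local maps therefore agree rationally, and they glue to an equivariant map $Y\to Y'$ inducing $T'$. This is a homotopy equivalence of degree one.
\end{proof}

\begin{corollary}\label{cor:unique}
If $2p>n+1$, the marked homotopy type of a quotient is determined by its first $k$-invariant.
\end{corollary}

\begin{proof}
The first $p$-torsion in the stable stems is in degree $2p-3\ge n$. So $R=H\Z_{(p)}$ and $\kappa(X)=\psi_{f,g}$.
\end{proof}

\section{Constructions by surgery}\label{sec:surgery}

Let $B$ be a connected complex of finite type with $\pi_1B=G$ and $\pi_iB=0$ for $1<i\le n$. Let $\nu$ be an oriented stable topological bundle on $B$, and let $\Omega_{2n}(B,\nu)$ be the bordism group of closed manifolds with normal bundle pulled back from $\nu$. It is $\pi_{2n}$ of the Thom spectrum. We use surgery as in \cite{Wa,Kr}, in the topological category by \cite{KS}.

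We also need the following result of Wall \cite[\S2.4]{Wa6}. For a group of odd order, an element of the weakly simple surgery group $L'_2$ vanishes if its multisignature and its ordinary Arf invariant vanish.

\begin{theorem}\label{thm:surgery}
Every nondegenerate $x\in\Omega_{2n}(B,\nu)$ of $p$-power order is represented by a quotient $X$, with $X\to B$ an isomorphism on $\pi_1$. If $B=BG$, $\nu$ is a vector bundle, and $2n<pq-2$, the same holds for smooth bordism and smooth actions.
\end{theorem}

\begin{proof}
If $w_{n+1}(\nu)$ is nonzero on $\pi_{n+1}B$, replace $B$ by the homotopy fibre of $w_{n+1}(\nu)$. This preserves the hypotheses and the $p$-local bordism groups. So we may assume that $w_{n+1}(\nu)$ vanishes on $\pi_{n+1}B$.

Represent $x$ by an $n$-connected map $M\to B$. The lattice $\Pi=\pi_nM=H_n(\widetilde M)$ carries the equivariant intersection form $\lambda$ and its quadratic refinement $\mu$ \cite[\S5]{Kr}. Their coefficients at the identity are the unimodular intersection form $\lambda_0$ and the Kervaire form $\mu_0$ of $\widetilde M$. Connected sum with $S^n\times S^n$ adds a hyperbolic plane over $\Z G$, and we stabilize in this way when needed.

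\emph{Step 1: the form at $p$.} Put $k=-\chi(M)$, so that $\Pi$ has rank $2+p^2k$. The mod $p$ Betti numbers of $M$ are $i+1$ in degrees $i<n$, and hence $2m+k$ in degree $n$. By nondegeneracy, $H^n(G;\F_p)$ is a nonsingular subspace of $H^n(M;\F_p)$ of dimension $2m$. Its orthogonal complement is Poincar\'e dual to the kernel of $H_n(M;\F_p)\to H_n(G;\F_p)$, which is the image of $\Pi$.

So there are $k$ elements of $\Pi$ whose intersection matrix in $M$ is invertible modulo $p$. Their matrix under $\lambda$ is then invertible over the local ring $\Z_{(p)}G$. Thus
\[
\Pi_{(p)}=(\Z_{(p)}G)^k\perp H'
\]
with $H'$ unimodular of rank two over $\Z_{(p)}$. By the Lefschetz formula every element of $G$ has trace $2$ on $H'$, so the action on $H'$ is trivial.

\emph{Step 2: an invariant plane.} The values of $\lambda_0$ on $\Pi^G$ have no common prime factor. For $p$ this follows from Step 1, and at other primes $\Pi^G$ localizes to a nonzero orthogonal summand of a unimodular form. By the normal form for alternating forms, there are $y,z\in\Pi^G$ with $\lambda_0(y,z)=1$. If $\mu_0(y)=1$, stabilize by a hyperbolic pair $e,e'$ and add $\sum_{\gamma\in G}\gamma(e+e')$ to $y$. This makes $\mu_0(y)=0$.

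Now $\Pi=H\perp P$, where $H=\langle y,z\rangle$ has trivial action and Arf invariant zero. By Step 1 and the Krull--Schmidt theorem, the $p$-adic completion of $P$ is free. So $P$ is projective. The Kervaire invariant of $\widetilde M$ is a bordism invariant over $\widetilde B$ \cite{Br}, and it vanishes because $x$ has odd order. Hence $(P,\mu_0)$ has Arf invariant zero. The multisignature of $P$ is that of $M$, which vanishes because $x$ has finite order.

\emph{Step 3: $P$ is stably free.} Put $\omega=e^{2\pi i/p}$ and $\Lambda=\Z[\omega,1/p]$, and let $\mathfrak M=\Z\times\Z[\omega]^{p+1}$ be the maximal order of $\Q G$. For a nontrivial character $\rho:\Z G\to\Lambda$, the only homology of the finite free complex $C_*(M;\Lambda)$ is $P\otimes\Lambda$. This module is therefore stably free. The prime $(1-\omega)$ is principal, so $[P]$ lies in the kernel of $\widetilde K_0(\Z G)\to\widetilde K_0(\mathfrak M)$. That kernel is a $p$-group \cite[\S50]{CR}, so it suffices to show $4[P]=0$.

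Let a bar denote twisting by the automorphism $\gamma\mapsto\gamma^{-1}$. Let $C$ be the cone of a chain map $P[n]\to C_*(\widetilde M)$ inducing the inclusion. It is a finite projective complex of dimension $2n$, with homology $\Z,H,\Z$ and reduced Euler characteristic $[P]$. Its truncation $\tau_{\le n}C$ is classified by an element of $H^{n+1}(G;H)=A_m^2$, on which the bar acts by the sign $(-1)^m$. Hence $\tau_{\le n}C\simeq\tau_{\le n}\bar C$.

For dimension reasons this equivalence lifts to a map $C\to\bar C$, which is multiplication by some integer $r$ on $H_{2n}$. Both complexes have zero Tate cohomology, so $r$ acts invertibly on $\widehat H^*(G;\Z)$ and is prime to $p$. The cone of the map resolves the trivial module $\Z/r$, giving $[P]-[\bar P]=\pm[\Z/r]$. The bar fixes the right side and negates the left side, so $2[P]=2[\bar P]$. On the other hand, $\lambda$ identifies $\bar P$ with the linear dual of $P$. Since $\widetilde K_0(\Z G)=\operatorname{Pic}(\Z G)$, this says $[\bar P]=-[P]$. Thus $4[P]=0$, and after stabilizing $P$ is free.

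\emph{Step 4: the determinant.} Let $d\in(\Z G)^\times$ be the determinant of $\lambda$ in a basis of $P$. The augmented form is alternating and unimodular, so $P$ has even rank and $d$ has augmentation $1$. For every nontrivial character $\rho$, the vanishing of the signature shows that $\rho(d)$ is real and positive.

Poincar\'e duality for $M$ is a simple equivalence. Comparing it with $\lambda$ through a chain equivalence $(P\otimes\Lambda)[n]\simeq C_*(M;\Lambda)$ gives
\[
\rho(d)=\pm\omega^i\,w_\rho\bar w_\rho,
\]
where $w_\rho^{\pm1}\in\Lambda^\times$ is the torsion of that equivalence. Positivity removes the factor $\pm\omega^i$. Taking valuations at $1-\omega$ shows that $w_\rho$ is a unit of $\Z[\omega]$. Such a unit is a root of unity times a real unit, so we may take $w_\rho$ real. Then $w_\rho^2=\rho(d)\equiv1\bmod(1-\omega)$, and we choose the sign so that $w_\rho\equiv1$.

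These elements, with $1$ in the factor $\Z$, define $w\in\mathfrak M$ with $w=\bar w$ and $w^2=d$. For a large power $s$ of $p$ we have $w^s\in1+p^2\mathfrak M\subset\Z G$. Hence $w=w^sd^{-(s-1)/2}$ is a unit of $\Z G$. Dividing one basis vector by $w$ makes the determinant $1$.

\emph{Step 5: surgery.} The form on $P$ now defines an element of $L'_2(\Z G)$, which is zero by Step 2 and Wall's theorem. After stabilizing, $P$ is a sum of hyperbolic planes over $\Z G$. Surgery on one basis vector from each plane gives a representative $X$ of $x$ whose universal cover is $(n-1)$-connected with quadratic form $H$. A hyperbolic basis of $H$ is represented by two embedded spheres with trivial normal bundles meeting once. So $\widetilde X=(S^n\times S^n)\mathbin\#\Sigma$ for a homotopy sphere $\Sigma$, and this is homeomorphic to $S^n\times S^n$.

In the smooth case $\widetilde X$ is framed, and it is framed bordant to $\Sigma$. Its class in $\pi^s_{2n}$ is the transfer of $x$, which has $p$-power order. There is no $p$-torsion in the even stems below $pq-2$. Hence $\Sigma\in bP_{2n+1}=0$ \cite{KM}.
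\end{proof}

Let $w$ be a map from $BG$ to the $n$th Postnikov stage of $BS\Top$, and let $B_w$ be the homotopy pullback of $BS\Top$ along $w$, with its bundle $\nu_w$. The map $w$ determines a twist $\xi_w$. Passing to Thom spectra gives a homomorphism
\[
\Theta_w:\Omega_{2n}(B_w,\nu_w)\to H_{2n}(BG;\xi_w).
\]

\begin{theorem}\label{thm:all}
For every odd prime $p$ and odd $n\ge3$, the invariant $\kappa$ is a bijection from the marked homotopy types of quotients to the isomorphism classes of pairs $(\xi_w,\alpha)$, where $w$ is arbitrary and $\alpha$ is a nondegenerate element of the image of $\Theta_w$.
\end{theorem}

\begin{proof}
Injectivity is Theorem~\ref{thm:unique}. By Lemma~\ref{lem:descent}, the normal bundle of a quotient lifts to some $B_w$, so its invariant has the stated form. Conversely, the rational homology of $B_w$ lies in degrees divisible by $4$, so $\Omega_{2n}(B_w,\nu_w)$ is finite. The target of $\Theta_w$ is $p$-local, so each element of the image comes from an element of $p$-power order. Apply Theorem~\ref{thm:surgery}.
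\end{proof}

\section{Realizing the first $k$-invariant}\label{sec:realize}

We approximate the sphere spectrum by the image of $J$, using the following facts (see \cite{May,Ro}). Let $\ell$ be the connective Adams summand, with $\pi_*\ell=\Z_{(p)}[v_1]$ and $|v_1|=q$. There is a fibre sequence
\[
\Sigma^{q-1}\ell\xrightarrow{\ \partial\ }j\longrightarrow\ell\xrightarrow{\ \theta\ }\Sigma^q\ell,
\]
in which $\theta$ pulls the bottom mod $p$ cohomology class back to a unit multiple of $\PP^1$ of the bottom class. The fibre $\mathfrak c$ of the unit $\mathbb S_{(p)}\to j$ is $(pq-2)$-connective, with finite homotopy groups. The space $\CokJ=\Omega^\infty\mathfrak c$ has trivial reduced $K$-theory \cite{HS}. Finally, $(F/\Top)_{(p)}\simeq BSO_{(p)}$ by a theorem of Sullivan \cite{MM}.

For $x\in A_1$, let $\eta_x$ be the character of $G$ with first Chern class $x$. Let $V$ be a virtual complex representation of dimension zero, with Thom spectrum $BG^V$ and Thom class $U$. The calculation in the next proof is essentially due to Ossa \cite{Os}.

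\begin{lemma}\label{lem:lift}
If $\psi\in H_{2n}(G;\Z)=H_{2n}(BG^V;\Z)$ annihilates $\PP^1H^{2n-q}(BG^V;\F_p)$, then $\psi$ lifts to $j_{2n}(BG^V)$.
\end{lemma}

\begin{proof}
The module $\mathcal L=\widetilde\ell_*(B\Zp)$ has generators $z_i$ of degree $2i-1$ for $i\ge1$. Its relations come from the $p$-series and read
\[
pz_i+\sum_{k\ge1}e_kv_1^kz_{i-k(p-1)}=0,
\]
with $e_k\in\Z_{(p)}$ and $e_1$ a unit. Induction on $i$ gives $v_1z_i\in p\mathcal L$. Hence
\[
v_1\mathcal L\otimes z_i\subset\mathcal L\otimes pz_i\subset\sum_{i'<i}v_1\mathcal L\otimes z_{i'},
\]
and a second induction shows that $v_1$ kills $\mathcal L\otimes_{\ell_*}\mathcal L$. As $\mathcal L$ has projective dimension one, the K\"unneth sequence identifies this tensor product with the even part of $\widetilde\ell_*(BG)$. That even part therefore maps isomorphically to the even part of $\widetilde H_*(G;\Z)$.

By the Thom isomorphism, $\psi$ lifts to a torsion element $\tilde\psi\in\ell_{2n}(BG^V)$, and torsion in $\ell_{2n-q}(BG^V)$ is detected in mod $p$ homology. The hypothesis says that $\theta\tilde\psi$ vanishes there. So $\theta\tilde\psi=0$.
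\end{proof}

\begin{proposition}\label{prop:j}
Suppose $n\le pq-2$, and let $\alpha\in j_{2n}(BG^V)$ have nondegenerate image $\psi$. There is a marked quotient $X$ with $c_*[X]=\psi$ such that $\alpha$ comes from $j_{2n}(X^V)$. If $2n<pq-2$, the action can be taken smooth.
\end{proposition}

\begin{proof}
If $2n<pq-2$, then $\alpha$ lifts to the $p$-primary part of the finite group $\pi_{2n}(BG^V)$, and the smooth case of Theorem~\ref{thm:surgery} applies.

In general, translate the map $\CokJ\to\Omega^\infty_0\mathbb S$ to the component $SF$. By the facts above its composite to $F/\Top$ is null, so it lifts to $S\Top$ and defines a topological bundle on $\Sigma\CokJ$. The Thom spectrum $\mathcal N$ of this bundle is, at $p$, the cofibre of
\[
\Sigma^\infty\Omega^\infty\mathfrak c\to\mathfrak c\to\mathbb S_{(p)}.
\]
By the Freudenthal theorem, the first map has $2(pq-2)$-connective fibre. The induced map $\mathcal N_{(p)}\to j$ is therefore onto on $\pi_{2n}(BG^V\wedge-)$.

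Now $BG^V\wedge\mathcal N$ is the Thom spectrum of a bundle on $B=BG\times\Sigma\CokJ$, and its $\pi_{2n}$ is finite. The space $\Sigma\CokJ$ is $n$-connected. Apply Theorem~\ref{thm:surgery} to a $p$-primary lift of $\alpha$. The collapse map of the resulting manifold gives an element of $\pi_{2n}(X^V\wedge\mathcal N)$ mapping to $\alpha$.
\end{proof}

\begin{theorem}\label{thm:realize}
Suppose $n\le 2p(p-1)-3$. A pair $f,g\in A_m$ is the first $k$-invariant of a quotient if and only if $f,g$ are coprime and $\PP^1f,\PP^1g\in(f,g)$. The second condition is automatic if $n\le2p-1$. The action can be taken smooth if $n\le p(p-1)-3$.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:cohomology}. If $m\le p$, then $\PP^1f$ and $\PP^1g$ have degree $m+p-1>2m-2$, so they lie in the ideal.

For sufficiency put $\psi=\psi_{f,g}$. The derivation $\PP^1$ acts on $\bar A$, so by duality there is $w\in A_{p-1}$ with $\psi(\PP^1h)=\psi(wh)$ for all $h$. The forms $x^{p-1}$ with $x\in A_1$ span $A_{p-1}$, by a Vandermonde determinant. Since $\PP^1$ multiplies the Thom class of $\eta_x$ by $x^{p-1}$, we can choose $V$ with $\PP^1U=-wU$.

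Then $\psi$ vanishes on $\PP^1(uvhU)=uv(\PP^1h-wh)U$. It also vanishes on $\PP^1(hU)\in AU$, since it is an integral class. Lemma~\ref{lem:lift} and Proposition~\ref{prop:j} give a quotient with $c_*[X]=\psi$. Its $k$-invariant is $(f,g)$ by Proposition~\ref{prop:cohomology} and Lemma~\ref{lem:macaulay}.
\end{proof}

\section{The $S^n\times S^n$ classification}\label{sec:count}

It remains to count. A \emph{pencil} of degree $k$ will mean a plane in $A_k$ spanned by coprime forms. For an effective divisor $E$ on the projective line over $\F_p$, let $\Phi(E)$ be the number of units in its coordinate ring. The numbers $D$, $C_k$ and $t_\epsilon(r)$ are those of the introduction.

\begin{lemma}\label{lem:pencils}
There are $p^{2k-2}$ pencils of degree $k\ge1$. Let $\Delta$ consist of two distinct points, rational if $\epsilon=1$ and conjugate if $\epsilon=-1$. Then each of the following sets has $C_k$ elements:
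\begin{enumerate}
\item the pencils of degree $k+1$ with a nonzero member vanishing on $\Delta$;
\item the pairs of coprime forms $F,F'$ of degrees $k,k-1$, each taken up to a scalar, with $F$ nowhere zero on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z(z)=1/((1-z)(1-pz))$ be the zeta function of the line. Euler products give
\[
\sum_E\Phi(E)z^{\deg E}=\frac{Z(pz)}{Z(z)}=\frac{1-z}{1-p^2z},\qquad
\sum_E\Phi(\Delta+E)z^{\deg E}=\frac{(p-1)(p-\epsilon)}{(1-p^2z)(1-\epsilon z)}.
\]
A form with divisor $E$ lies in $\Phi(E)/(p-1)$ pencils, and a pencil has $p+1$ members up to scalars. So the first series gives the first count.

Both sets have $\sum_{\deg E=k-1}\Phi(\Delta+E)/(p-1)=C_k$ elements. In (1), $\Delta+E$ is the divisor of the distinguished member. In (2), $E$ is the divisor of $F'$, and $A_k$ restricts isomorphically to the sections over $\Delta+E$.
\end{proof}

\begin{theorem}\label{thm:count}
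Suppose $2p>n+1$. The homotopy types of quotients correspond bijectively to coprime pairs in $A_m$, up to linear changes of the variables and linear changes of the pair of determinant $\pm1$. Each comes from a smooth action, and their number is given by \eqref{eq:count}.
\end{theorem}

\begin{proof}
We have $n\le2p-3\le p(p-1)-3$. By Corollary~\ref{cor:unique} and Theorem~\ref{thm:realize}, the marked homotopy types correspond to the elements $f\wedge g$ with $f,g$ coprime, and all are realized smoothly. Changing the marking acts by $\GL_2(\F_p)$ on the variables and by $\pm1$ on $f\wedge g$. This proves everything but the formula.

A scalar matrix $z$ multiplies $f\wedge g$ by $z^{2m}$. These multipliers, together with $-1$, generate the subgroup $K\subset\F_p^\times$ of index $D$. So we must count the orbits of $\PGL_2(\F_p)$ on a set with $D$ elements over each pencil. Burnside's lemma gives
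\[
N(p,n)=\frac D{p(p^2-1)}\sum_{\gamma\in\PGL_2(\F_p)}\#\{\text{pencils }W:\gamma W=W,\ \det(\gamma|W)\in K\}.
\]
The identity contributes $p^{2m-2}$ to the sum. Since $m<p$, a nontrivial unipotent element acts on $A_m$ with one Jordan block. In suitable coordinates its only invariant plane is $\langle b^m,ab^{m-1}\rangle$, so it contributes nothing.

Every other element lies in exactly one maximal torus. There are $p(p+\epsilon)/2$ tori that are cyclic of order $p-\epsilon$. Let $\gamma$ have order $r>1$ in such a torus, and lift it to a matrix. Its determinant is a square exactly when $(p-\epsilon)/r$ is even. Since $D\mid2m$, we have $(\det\gamma)^m\in K$ exactly when $D\mid m(p-\epsilon)/r$. It suffices to show that $\gamma$ contributes $t_\epsilon(r)$ when this holds, and zero otherwise.

Let $x,y$ be linear eigenforms of $\gamma$, chosen conjugate over $\F_{p^2}$ if $\epsilon=-1$. The ratio $\omega$ of their eigenvalues has order $r$. The forms $s=x^r$ and $t=y^r$ are coordinates on a projective line defined over $\F_p$, and $\Delta=\{st=0\}$ is as in Lemma~\ref{lem:pencils}. An invariant pencil is spanned over $\F_{p^2}$ by two eigenvectors. As they are coprime, each of the monomials $x^m$ and $y^m$ occurs in one of them. Write $m=kr+e$ with $0\le e<r$.

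If $e>0$, then $W=\langle x^eF(s,t),\,y^eF'(s,t)\rangle$ and $\det(\gamma|W)=(\det\gamma)^m$. Sending $W$ to $\langle sF,tF'\rangle$ is a bijection onto the pencils of degree $k+1$ with no nonzero member vanishing on $\Delta$. It is compatible with conjugation, so there are $p^{2k}-C_k$ such $W$ over $\F_p$.

If $e=0$, there are two possibilities. First, $W$ may be a pencil of degree $k$ in $s,t$. There are $p^{2k-2}$ of these, with determinant $(\det\gamma)^m$. Otherwise
\[
W=\langle F(s,t),\ x^iy^{r-i}F'(s,t)\rangle,\qquad 0<i<r,
\]
with $F,F'$ as in Lemma~\ref{lem:pencils}(2), and the determinant is $(\det\gamma)^m\omega^i$. When $\epsilon=-1$, conjugation exchanges $i$ and $r-i$, so only $i=r/2$ occurs. Each $i$ that occurs gives $C_k$ pencils.

If $(\det\gamma)^m\in K$, exactly $\gcd(r,|K|)-1$ of these values of $i$ give a determinant in $K$. If $(\det\gamma)^m\notin K$, then $r\mid m$ forces $\epsilon=-1$. In that case $\omega^i=-1\in K$, and there is no contribution. This proves \eqref{eq:count}.
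\end{proof}

Substituting $m=2$ and $m=3$ gives the following.

\begin{corollary}
For every odd prime, $N(p,3)=\gcd(4,p-1)$. For $p\ge5$,
\[
N(p,5)=\gcd(3,p-1)\cdot\begin{cases}3p+1+4e&\text{if }p\equiv1\bmod4,\\ 2p+2e&\text{if }p\equiv3\bmod4,\end{cases}
\]
where $e=1$ if $p\equiv1\bmod9$ and $e=0$ otherwise.
\end{corollary}

For example, $N(5,5)=16$, $N(7,5)=42$, $N(5,7)=330$ and $N(7,7)=415$. For fixed $n\ge7$ the first term of \eqref{eq:count} dominates, and $N(p,n)\sim Dp^{n-4}$ as $p\to\infty$.

\begin{remark}
If $G$ acts linearly on each sphere, then $f$ and $g$ are products of linear forms over $\F_p$ \cite[Lemma~5.1]{FT}. Take $m<p$ and independent conjugate linear forms $x,y$ over $\F_{p^2}$. At rational points $x/y$ is a $(p+1)$st root of unity. So if $m\nmid p+1$, no member of the pencil $\langle x^m,y^m\rangle$ is such a product, and the corresponding smooth quotients are not homotopy equivalent to linear ones. This already happens for $n=5$ and $p=7$.
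\end{remark}

\section{Products of lens spaces at small primes}\label{sec:lens}

Let $L=L(p;1,\dots,1)$ be the standard lens space of dimension $n$. The product $L\times L$ has $k$-invariant $(a^m,b^m)$. We show that for $p\le m$ other homotopy types share this invariant.

\begin{proposition}\label{prop:bundles}
Suppose $m\ge2p-1$. Put $k=\lfloor(m-1)/(p-1)\rfloor$, and let $s$ be least with $(p-1)p^s\ge m$. Then $s<k$, and smooth actions with $k$-invariant $(a^m,b^m)$ give at least $p^{k-s}$ homotopy types.
\end{proposition}

\begin{proof}
Since $k\ge2$, we have $m\le(k+1)(p-1)\le p^{k-1}(p-1)$, so $s<k$. For $t\in p^s\Z$, let $E_t$ be the complex bundle of rank $m$ on $L$ with reduced class $t\sum_{r=1}^{p-1}(\eta_{ra}-1)$. Its total Chern class is $(1-a^{p-1})^t=1$, and its pullback to $S^n$ is trivial. Dividing its sphere bundle by the scalar action of $\Zp$ gives a smooth quotient $X_t$, with $X_0=L\times L$.

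The classes $a^m$ and $b^m=c_m(E_t\otimes\eta_b)$ vanish on $X_t$. Integration along the fibre shows that $\langle uv(ab)^{m-1},[X_t]\rangle$ is independent of $t$. Hence $c_*[X_t]$, and with it the $k$-invariant, is independent of $t$.

The stable tangent bundle of $X_t$ is
\[
m\eta_a+(m-tp)\eta_b+t\sum_{r=0}^{p-1}\eta_{b+ra}.
\]
For each subgroup $H$ of order $p$, the standard $(n-1)$-skeleton of $BH$ lifts to $X_t$, uniquely up to homotopy. The reduced $J$-group of this skeleton is $\Z/p^k$, and all nontrivial characters represent the same generator \cite{KMT}. Restricting the tangent bundle for the $p+1$ subgroups gives the unordered list
\[
m,\quad m+t(p-1),\quad 2m-t,\ \dots,\ 2m-t
\]
in $\Z/p^k$. This list is a homotopy invariant, since the stable fibre homotopy type of the tangent bundle is. After one entry equal to $m$ is deleted, $2m-t$ is the majority value. So the homotopy type determines $t$ modulo $p^k$.
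\end{proof}

\begin{theorem}\label{thm:sharp}
If $2p\le n+1$, there is a quotient with $k$-invariant $(a^m,b^m)$ that is not homotopy equivalent to $L\times L$. The action can be taken smooth, except possibly when $p=3$ and $n\in\{5,7\}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bundles} we may assume $p\le m\le2p-2$. Then $n\le pq-2$, and $2n<pq-2$ if $p\ge5$. Let $V=2m-m\eta_a-m\eta_b$, which gives the stable normal bundle of $L\times L$, and let $\alpha_0\in j_{2n}(BG^V)$ be the class of $L\times L$.

Let $H\subset G$ be the diagonal subgroup. The standard lens space in $BH$ of dimension $2n+1-q=2(2m-p)+1$ defines, through the Thom isomorphism, a class $z\in\ell_{2n+1-q}(BG^V)$. Apply Proposition~\ref{prop:j} to $\alpha=\alpha_0+\partial z$. Since $\partial z$ vanishes in homology, the resulting quotient $X$ has $k$-invariant $(a^m,b^m)$.

Suppose $X\simeq L\times L$. Then $m\eta_x$ has a nowhere zero section over $X$ for both members $x$ of some basis of $A_1$. Choose one with $x|_H\ne0$. We claim that $m\eta_x$ also has such a section over $L\times L$ with its standard marking. If $m>p$, the relation $x^m\in\langle a^m,b^m\rangle$ forces $x$ to be a multiple of $a$ or of $b$, and raising coordinates to a power gives the section. If $m=p$, then $\widetilde K(L)$ has exponent $p$ \cite{Ka}. So $p\eta_{ra}$ and $p\eta_{r'b}$ are trivial bundles, and hence so is $p\eta_{ra+r'b}$.

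It follows that the zero section $e:BG^V\to BG^{V+m\eta_x}$ kills both $\alpha$ and $\alpha_0$. So $\partial e_*z=0$, and $e_*z$ lies in the image of $\theta$. It must then pair trivially with every mod $p$ class killed by $\PP^1$.

The Thom class $U'$ of the target satisfies $\PP^1U'=m(x^{p-1}-a^{p-1}-b^{p-1})U'$. By symmetry, assume that $m=p$ or that $x$ is a multiple of $b$. Then $\PP^1(va^{m-p}U')=0$. But $e^*(va^{m-p}U')=va^{m-p}x^mU$ is nonzero on $z$, because $v$, $a$ and $x$ restrict nontrivially to $H$. This is a contradiction.
\end{proof}

\section{Some comments on higher dimensions}\label{sec:comments}

The two bounds in Theorem~\ref{thm:realize} are roughly $2p^2$ and $p^2$. We show that the topological statement fails at $n=2p(p+1)-1$ and the smooth statement at $n=p(p+1)-1$. Put $\zeta=a^pb-ab^p$.

\begin{lemma}\label{lem:points}
Let $h$ be an irreducible form whose degree is greater than $1$ and prime to $p$. Then $\zeta$ does not divide $\PP^1h-wh$ for any $w\in A_{p-1}$.
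\end{lemma}

\begin{proof}
At nonzero points of $\F_p^2$, Euler's identity gives $\PP^1h=(\deg h)h\neq0$. So $w$ would take the value $\deg h$ at all of them. The points with $b=1$ force $w=(\deg h)b^{p-1}$, which vanishes at $(1,0)$.
\end{proof}

Take $h$ irreducible of degree $p+1$. By the lemma, $(\zeta,h)$ is not closed under $\PP^1$. Since the Frobenius map is faithfully flat, $(\zeta^p,h^p)$ is not closed under $\PP^p$, although it is closed under $\PP^1$. By Proposition~\ref{prop:cohomology} it is not a $k$-invariant. This is the example with $n=2p(p+1)-1$.

For smooth actions, even closure under all Steenrod powers is not enough.

\begin{proposition}
Let $d=(p+1)/2$ and $m=pd$, so that $n=p(p+1)-1$. Let $h$ be irreducible of degree $d$, and put $f=\zeta a^{m-p-1}$ and $g=h^p$. The ideal $(f,g)$ is closed under all Steenrod powers, but no quotient with this $k$-invariant is homotopy equivalent to a closed smooth manifold. For $p\ge5$ such a quotient exists.
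\end{proposition}

\begin{proof}
The form $f$ is a product of linear forms, so it divides each $\PP^if$. We have $\PP^ig=0$ for $0<i<p$, and $\PP^ig$ has degree greater than $2m-2$ for $i\ge p$. So the ideal is closed, and Theorem~\ref{thm:realize} gives the last assertion.

Suppose $X$ is a smooth manifold of the stated homotopy type. For $0<i<n$, the kernel of the Bockstein on $H^{2i}(X;\F_p)$ is $\bar A_i$. So the finite $p$-group $H^{2i}(X;\Z)$ is generated by $A_i$. By the Atiyah--Hirzebruch spectral sequence, $K(X)$ is then generated by characters, modulo the top cell.

Let $\PP$ be the total Steenrod power, and let $\mathfrak q=\PP(U)/U$ for the Thom class of the tangent bundle. Complexify the tangent bundle and take a square root in a finite $p$-group of units. This shows that, below the top degree, $\mathfrak q$ is a product of powers of the $p+1$ elements $1+x^{p-1}$ with $0\neq x\in A_1$.

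The top class of the normal Thom spectrum is spherical, so $\psi_{f,g}(\PP(y)\mathfrak q^{-1})=\psi_{f,g}(y)$ for all $y\in A$. Write $\binom{\PP f}{\PP g}=T\binom fg$. The automorphism $\PP$ of $\F_p[[a,b]]$ has Jacobian $1$. By coordinate invariance and the transformation law for residues \cite{Ku}, the same identity holds with $\det T$ in place of $\mathfrak q$. Hence $\mathfrak q=\det T$ in $\bar A$.

We may take $T$ triangular with diagonal entries $\PP f/f$ and $1+\sigma+\cdots$, where $\sigma\in A_{p(p-1)}$ satisfies $(\PP^1h)^p\equiv\sigma h^p\bmod f$. Thus, for some integers $e_x$,
\[
1+\sigma+\cdots=\prod_x(1+x^{p-1})^{e_x}\quad\text{in }\bar A.
\]
The only linear relation among the $x^{p-1}$ is that their sum is zero. Comparing degree $p-1$ shows that all $e_x$ are congruent modulo $p$ to a single $e$. Moreover $\prod_x(1+x^{p-1})=1+Q+\cdots$, where $Q=(a^{p^2}b-ab^{p^2})/\zeta$ is the Dickson invariant. So $\sigma\equiv eQ+w^p+\rho h^p\bmod f$ with $w\in A_{p-1}$ and $\rho\in A_{p(d-2)}$. That is,
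\[
(\PP^1h-wh)^p\equiv h^p(eQ+\rho h^p)\pmod f.
\]

Set $b=1$ and reduce modulo $a^{p(d-1)}$, which divides $f$. We find that $eQh^{-p}+\rho$ is congruent to a series in $a^p$. In $Q=\sum_{i=0}^pa^{i(p-1)}$, the exponent $(d-1)(p-1)$ is alone in its class modulo $p$, and it lies strictly between $p(d-2)$ and $p(d-1)$. Hence $e=0$. It follows that $\rho=\rho_1^p$ for a form $\rho_1$, and so $\zeta$ divides $\PP^1h-(w+\rho_1h)h$. This contradicts Lemma~\ref{lem:points}.
\end{proof}

We do not know whether, for $n>2p(p-1)-3$, every coprime pair whose ideal is closed under all Steenrod powers comes from a topological action.

\end{document}
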